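\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\Cm}{\mathcal C_m}
\newcommand{\Scn}{\mathcal S(\D^n)}
\newcommand{\re}{\operatorname{Re}}

\title{Inner varieties and the Nevanlinna-Pick problem on the tridisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agler and McCarthy proved that the solutions of an extremal Nevanlinna-Pick problem on the bidisc all agree on a distinguished variety. We show that this theorem fails on $\D^n$ for every $n\geq3$. On $\D^3$ we construct an extremal problem, solved by a monomial, whose set of uniqueness is an explicit irreducible algebraic surface containing no distinguished variety. The obstruction is a point of infinite order on an elliptic curve. For $n\geq4$ even an approximate form of the theorem fails: two solutions of one extremal problem differ by a fixed amount on every distinguished variety.
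\end{abstract}

\section{Introduction}

\subsection{Overview}

Let $\Scn$ be the set of analytic functions on $\D^n$ bounded by $1$. A Nevanlinna-Pick problem consists of distinct nodes $\lambda_1,\dots,\lambda_N\in\D^n$ and targets $\omega_1,\dots,\omega_N\in\D$, and a solution is an $f\in\Scn$ with $f(\lambda_i)=\omega_i$ for all $i$. A solvable problem is \textbf{extremal} if all of its solutions have norm $1$. An extremal problem is \textbf{minimal} if it ceases to be extremal when any node is deleted. The \textbf{set of uniqueness} $U$ consists of the points at which all solutions take the same value.

An algebraic variety $V\subset\C^n$ is \textbf{inner} if every irreducible component has positive dimension, meets $\D^n$, and meets $\partial(\D^n)$ only in $\T^n$. The set $V\cap\D^n$ is then called a distinguished variety. The usual reason for a problem to be extremal is that it is already extremal on such a set.

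\begin{example}
On $\D^3$ take the nodes $(0,0,0)$, $(1/2,1/2,0)$ and the targets $0$, $1/2$. Let $b$ be a finite Blaschke product vanishing at $0$ and $1/2$. By the Schwarz Lemma, every solution satisfies $f(t,t,b(t))=t$. So $U$ contains the distinguished variety $\{(t,t,b(t)):t\in\D\}$.
\end{example}

Several authors have described sets of uniqueness. Agler, McCarthy and Stankus \cite{AMS} show that for a minimal extremal problem on $\D^2$ the set $U$ is toral. Scheinker constructs problems on $\D^n$ with a unique solution in \cite{S1}, and in \cite{S2} he realizes 1-dimensional inner varieties in $\C^n$ as sets of uniqueness. Kosi\'nski \cite{K} solves the three point problem on $\D^n$ by means of discs parametrized by Blaschke products. The surfaces that arise as sets of uniqueness for three points are identified by Maciaszek \cite{M} for $n=3$, and by Kosi\'nski and McCarthy \cite{KM} for all $n$.

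For an arbitrary number of nodes, the basic structure theorem is the following.

\begin{theorem}[Agler and McCarthy, \cite{AM}]\label{AMthm}
The set of uniqueness of an extremal Nevanlinna-Pick problem on $\D^2$ contains $V\cap\D^2$ for some inner variety $V$.
\end{theorem}

Scheinker's work \cite{S2} gives a converse to Theorem \ref{AMthm} in every dimension, and leaves open whether the theorem itself holds in every dimension. Our first result is that it holds only for $n\leq2$. We write $Z_q$ for the zero set of a polynomial $q$.

\begin{theorem}\label{Tridisc}
Let
\begin{equation}\label{q3}
q=3z_2-2z_1+4z_3(z_1^2-z_2^2)+z_1z_2z_3^2(2z_2-3z_1).
\end{equation}
There is an extremal Nevanlinna-Pick problem on $\D^3$, solved by $z_1^2z_2^2z_3^2$, with $U=Z_q\cap\D^3$. The surface $Z_q$ is irreducible and contains no inner variety.

For every $n\geq3$ there is a minimal extremal problem on $\D^n$ such that no inner variety $V$ satisfies $V\cap\D^n\subset U$.
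\end{theorem}

The surface $Z_q$ is itself not inner even in the weaker sense that the Shilov boundary of $Z_q\cap\overline{\D^3}$ lies in $\T^3$; see Remark \ref{Shilov}.

The obstruction in Theorem \ref{Tridisc} is arithmetic, so one might still hope that two solutions of an extremal problem must nearly agree on a suitable inner variety. Our second result rules this out for $n\geq4$, by a topological obstruction.

\begin{theorem}\label{Uniform}
For every $n\geq4$ there is an extremal Nevanlinna-Pick problem on $\D^n$ with two polynomial solutions $F_1,F_2$ such that
\[\sup_{V\cap\D^n}|F_1-F_2|\geq\frac1{81}\]
for every inner variety $V\subset\C^n$.
\end{theorem}

In both theorems the nodes form a sufficiently fine net in a compact subset of a hypersurface. We do not estimate their number, and we do not know whether Theorem \ref{Uniform} holds for $n=3$ with some positive constant.

The proofs rest on three general results, Theorems \ref{Doubling}, \ref{Surface} and \ref{Torsion}, which we describe next.

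\subsection{Theorem \ref{Doubling}}

In \cite{AM}, \cite{S1} and \cite{S2}, uniqueness is obtained by restricting to curves. Theorem \ref{Doubling} gives a way to obtain it when no suitable curves exist.

The \textbf{$n$-degree} of a polynomial is the $n$-tuple of its degrees in the separate variables. The $n$-degree of a rational inner function is that of its numerator in lowest terms. We compare $n$-tuples entrywise.

\begin{definition}
An algebraic variety $V\subset\C^n$ is \textbf{finitely determining} if for each $m\in\Z_+^n$ there is a finite set $\Lambda\subset V\cap\D^n$ with the following property. Whenever $F$ is a rational inner function of $n$-degree at most $m$, and $f\in\Scn$ equals $F$ on $\Lambda$, we have $f=F$ on $V\cap\D^n$.
\end{definition}

Let $\Cm$ be the cone of functions $h$ that are analytic near $\overline{\D^n}$ and satisfy
\[\re\big(\overline{z^m}\,h(z)\big)\geq0\qquad(z\in\T^n).\]
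We write $\|\cdot\|_K$ for the supremum norm on a set $K$.

\begin{theorem}\label{Doubling}
Let $G$ be a complex manifold, let $\psi:G\to\D^n$ be analytic, and let $K,L\subset G$ be compact, with $K$ in the interior of $L$. Suppose that there is a constant $C$ such that
\begin{equation}\label{doubling}
\|h\circ\psi\|_L\leq C\,\|h\circ\psi\|_K\qquad\text{for all }h\in\Cm.
\end{equation}
Then there is a finite set $\Lambda\subset\psi(K)$ with the following property. If a rational inner function $F$ of $n$-degree at most $m$ and a function $f\in\Scn$ agree on $\Lambda$, then they agree at every point of $\psi(L)$ that has no zero coordinate.
\end{theorem}

We prove Theorem \ref{Doubling} in Section 2.

\subsection{Theorem \ref{Surface}}

Theorem \ref{Surface} turns curves in $\C^2$ into sets of uniqueness in $\D^3$. Let $Y=Z_p\subset\C^2$ be an inner curve, with $p$ irreducible, and let $\nu\geq0$ be the order of vanishing of $p$ at the origin. Define
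\[q_Y(z)=z_3^{-\nu}\,p(z_1z_3,z_2z_3),\qquad S_Y=Z_{q_Y}\subset\C^3.\]

\begin{theorem}\label{Surface}
The surface $S_Y$ is irreducible, and it is finitely determining if and only if $0\in Y$. In that case $S_Y\cap\D^3$ is the set of uniqueness of an extremal problem solved by $z^d$, where $d$ is the $3$-degree of $q_Y$.
\end{theorem}

We prove Theorem \ref{Surface} in Section 4.

\subsection{Theorem \ref{Torsion}}

Theorem \ref{Torsion} decides when $S_Y$ contains an inner variety. Let $X$ be the compact Riemann surface that desingularizes $Y$. Reflection in $\T^2$ induces an antiholomorphic involution $\tau$ of $X$; see Lemma \ref{Double}.

\begin{theorem}\label{Torsion}
Suppose that the origin is a regular point of $Y$, and let $o\in X$ be the point above it. Then $S_Y$ contains an inner variety if and only if $l\big((o)-(\tau o)\big)$ is the divisor of a meromorphic function on $X$ for some integer $l\geq1$.
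\end{theorem}

When $Y\cap\D^2$ is an annulus, the condition says that its boundary circles have rational harmonic measure at the origin. Period conditions of this kind are familiar from interpolation on multiply connected domains \cite{Ab}, and annuli of this kind go back to Rudin \cite{R2}. The use of a divisor class of infinite order to exclude curves on a surface is a classical device of Zariski \cite{Z}.

\subsection{Organization of the Paper}

Section 2 contains the proof of Theorem \ref{Doubling} and a lemma that bounds $U$ from above. Section 3 records the facts that we need about inner curves. Sections 4 and 5 contain the proofs of Theorems \ref{Surface} and \ref{Torsion}. In Section 6 we apply them to an elliptic curve and obtain Theorem \ref{Tridisc}. Section 7 contains the proof of Theorem \ref{Uniform}.

\section{Proof of Theorem \ref{Doubling}}

For a polynomial $r$ of $n$-degree $d$, put $\widetilde r(z)=z^d\,\overline{r(1/\bar z)}$, so that $\widetilde r=z^d\,\overline r$ on $\T^n$.

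\begin{proof}[Proof of Theorem \ref{Doubling}]
The analytic functions on the interior of $L$ that are bounded by $C$ form an equicontinuous family. Hence there is a finite set $E\subset K$ such that each such function $u$ satisfies $\|u\|_K\leq\|u\|_E+1/2$. Let $\Lambda=\psi(E)$. If $h\in\Cm$ and $\|h\circ\psi\|_K=1$, then \eqref{doubling} gives $\|h\|_\Lambda\geq1/2$. By homogeneity and \eqref{doubling},
\begin{equation}\label{sampling}
\|h\|_{\psi(L)}\leq2C\,\|h\|_\Lambda\qquad\text{for all }h\in\Cm.
\end{equation}

Let $F$ be rational inner of $n$-degree $m'\leq m$. By Rudin's theorem \cite[Theorem 5.2.5]{R1}, in lowest terms $F=cz^k\widetilde r/r$, where $|c|=1$ and $r$ is a polynomial with no zeros in $\D^n$. Thus $r^2F$ is a polynomial, and it equals $cz^{m'}|r|^2$ on $\T^n$. For $f\in\Scn$ and $0<t<1$ let
\[h_t(z)=\bar c\,z^{m-m'}r(z)^2\big(F(z)-f(tz)\big).\]
On $\T^n$ we have $\re(\overline{z^m}h_t)\geq|r|^2(1-|f(tz)|)\geq0$, so $h_t\in\Cm$. Apply \eqref{sampling} to $h_t$ and let $t\to1$. If $f=F$ on $\Lambda$, we find that $z^{m-m'}r^2(F-f)$ vanishes on $\psi(L)$.
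\end{proof}

The next lemma is a polynomial version of the perturbation argument in \cite{S2}.

\begin{lemma}\label{Exact}
Let $n\geq2$, and let $q\neq0$ be a polynomial of $n$-degree $d$ such that $\widetilde q$ is a constant multiple of $q$. Suppose that $Z_q$ meets $\D^n$ and is finitely determining. Then there is an extremal problem with $U=Z_q\cap\D^n$ that is solved by $z^d-\epsilon q\widetilde q$ whenever $0\leq\epsilon\leq\|q\|_{\T^n}^{-2}$.
\end{lemma}

\begin{proof}
As nodes take the set $\Lambda\subset Z_q\cap\D^n$ given by the definition for $m=d$, and as targets take the values of $z^d$. Then $Z_q\cap\D^n\subset U$. On $\T^n$ we have $|z^d-\epsilon q\widetilde q|=1-\epsilon|q|^2\leq1$, so these polynomials are solutions. They agree only on $Z_q$, and so $U=Z_q\cap\D^n$.

A solution of norm less than $1$ would remain a solution after adding a small multiple of any polynomial vanishing on $\Lambda$. This would force $U=\Lambda$. Since $U$ is infinite, the problem is extremal.
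\end{proof}

\section{The Riemann surface of an inner curve}

Every inner variety $V$ contains an irreducible inner curve: any irreducible algebraic curve in $V$ through a point of $V\cap\D^n$ will do. The following description of such curves is standard; compare \cite{AM}. We include a proof.

\begin{lemma}\label{Double}
Let $V\subset\C^n$ be an irreducible inner curve. Let $X$ be the compact Riemann surface that desingularizes it, regard $z_1,\dots,z_n$ as meromorphic functions on $X$, and let $\Om\subset X$ be the preimage of $V\cap\D^n$.

\noindent\textbf{i.} The set $\Om$ is connected, and $\partial\Om$ is a finite union of disjoint analytic circles. Each $z_j$ maps each of these circles onto $\T$.

\noindent\textbf{ii.} There is an antiholomorphic involution $\tau$ of $X$ that fixes $\partial\Om$ pointwise and satisfies $z_j\circ\tau=1/\bar z_j$. The surface $X$ is the disjoint union of $\Om$, $\partial\Om$ and $\tau\Om$.
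\end{lemma}

\begin{proof}
The set $\Om$ is open, and it is neither empty nor all of $X$. Since $V$ is inner, $|z_j|=1$ on $\partial\Om$ for every $j$. Hence each $z_j$ is nonconstant and maps $\Om$ properly onto $\D$. In particular $V\cap\T^n$ is infinite. The reflection $z\mapsto1/\bar z$ carries $V\cap(\C\setminus\{0\})^n$ to an irreducible curve that meets $V$ in infinitely many points, and so carries it to itself. It therefore lifts to an antiholomorphic involution $\tau$ of $X$.

The fixed set $\Gamma$ of $\tau$ is a finite union of disjoint analytic circles, and it misses $\Om$. It contains every point of $\partial\Om$ that lies over a regular point of $V$. By the maximum principle $\partial\Om$ has no isolated points, so $\partial\Om\subset\Gamma$. Thus a component $\Om'$ of $\Om$ is a component of $X\setminus\Gamma$. Since $\tau$ interchanges the two sides of $\Gamma$ locally, $\overline{\Om'}\cup\tau\Om'$ is open and closed, and hence equals $X$. As $|z_j|>1$ on $\tau\Om'$, we get $\Om=\Om'$.

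Finally, $|z_j|<1$ on one side of $\partial\Om$ and $|z_j|>1$ on the other, so $dz_j\neq0$ on $\partial\Om$. Therefore $z_j$ maps each boundary circle onto $\T$.
\end{proof}

\section{Proof of Theorem \ref{Surface}}

Apply Lemma \ref{Double} to $Y$, and write $x,y$ for the two coordinate functions on $X$. Abbreviate $q=q_Y$.

The map $z\mapsto(z_1z_3,z_2z_3,z_3)$ is an automorphism of $\C^2\times(\C\setminus\{0\})$, and $z_3$ does not divide $q$. Hence $q$ is irreducible. Since $Y$ is invariant under reflection, $\widetilde q$ vanishes on $S_Y$. Comparing degrees, we see that $\widetilde q$ is a constant multiple of $q$. Let
\[G=\{(\zeta,w)\in\Om\times\C:\ \max(|x(\zeta)|,|y(\zeta)|)<|w|<1\},\]
\[\psi(\zeta,w)=\Big(\frac{x(\zeta)}w,\frac{y(\zeta)}w,w\Big).\]
The manifold $G$ is connected, because it is fibered by annuli over $\Om$. Its image $\psi(G)=(S_Y\cap\D^3)\setminus\{z_3=0\}$ is dense in $S_Y\cap\D^3$. By Lemma \ref{Exact}, it remains only to prove that $S_Y$ is finitely determining exactly when $0\in Y$.

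\medskip
Suppose first that $0\notin Y$. Then $q$ is a nonzero constant plus a multiple of $z_3$, so $1/z_3$ agrees on $S_Y$ with a polynomial $v$. Given finitely many points of $S_Y\cap\D^3$, with third coordinates $a_i$, the polynomial $P=\prod_i(z_3-a_i)(v-\bar a_i)$ vanishes at these points and is positive on $S_Y\cap\T^3$. Fix $\epsilon>0$ with $\epsilon|q|^2\leq1/2$ on $\T^3$. For small $t>0$,
\[|z^d(1-tP)-\epsilon q\widetilde q\,|=\big|1-\epsilon|q|^2-tP\big|<1\quad\text{on }\T^3.\]
So the values of $z^d$ at these points give a problem that is not extremal, and whose set of uniqueness is therefore finite. Thus $S_Y$ is not finitely determining.

\medskip
Now suppose that $0\in Y$, and fix $o\in\Om$ with $x(o)=y(o)=0$. Let $g>0$ be the Green's function of $\Om$ with pole at $o$, and let $\mu$ be harmonic measure at $o$. Choose $\delta>0$ so that $g>3\delta$ at all zeros of $xy$. Put $\Om_k=\{\zeta\in\Om:g(\zeta)\geq k\delta\}$ and
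\[K=\Om_3\times\{|w|=e^{-\delta/2}\},\qquad L=\Om_2\times\{e^{-2\delta/3}\leq|w|\leq e^{-\delta/3}\}.\]
Since $|x|,|y|\leq e^{-g}$, these are compact subsets of $G$, and $K$ lies in the interior of $L$. We shall verify \eqref{doubling} for every $m\in\Z_+^3$. Theorem \ref{Doubling}, the connectedness of $G$ and the density of $\psi(G)$ then show that $S_Y$ is finitely determining.

Fix $m$, let $h=\sum c_\alpha z^\alpha\in\Cm$, and set $M=\|h\circ\psi\|_K$. Below, $C$ denotes constants that do not depend on $h$ or on the index $j$. We have
\[h\circ\psi=\sum_{j\in\Z}h_j(\zeta)w^j,\qquad h_j=\sum_{\alpha_3-\alpha_1-\alpha_2=j}c_\alpha x^{\alpha_1}y^{\alpha_2},\]
both on $G$ and on $\partial\Om\times\T$. Each $h_j$ is analytic near $\overline\Om$, and
\begin{equation}\label{vanishing}
h_{-j}\text{ vanishes to order at least }j\text{ at }o\qquad(j\geq0).
\end{equation}
Cauchy's estimate in $w$ gives
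\begin{equation}\label{crude}
|h_j|\leq e^{j\delta/2}M\quad\text{on }\Om_3.
\end{equation}
We shall use \eqref{crude} for finitely many $j$ only.

\medskip\noindent\textbf{Step 1: positivity.}
Write $z^m\circ\psi=\Phi w^s$, where $\Phi=x^{m_1}y^{m_2}$ and $s=m_3-m_1-m_2$, and let $u_j=h_{s+j}/\Phi$. The map $\psi$ sends $\partial\Om\times\T$ into $\T^3$, so $\re\sum_ju_jw^j\geq0$ there. The Fourier coefficients of a nonnegative function are bounded by its mean. Hence
\[|u_j+\overline{u_{-j}}|\leq2\re u_0\quad\text{on }\partial\Om.\]
The measure $\mu$ is the restriction to $\partial\Om$ of $\frac i\pi\partial g$, a differential that is meromorphic near $\overline\Om$ with its only pole at $o$. By the residue theorem, $\int u_0\,d\mu$ is a fixed linear combination of finitely many Taylor coefficients of $h_s$ at $o$ and at the zeros of $\Phi$. These points are interior to $\Om_3$. So \eqref{crude} yields
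\begin{equation}\label{boundary}
\int_{\partial\Om}|u_j+\overline{u_{-j}}|\,d\mu\leq CM\qquad(j\geq0).
\end{equation}

\medskip\noindent\textbf{Step 2: separating $u_j$ from $u_{-j}$.}
We claim that
\begin{equation}\label{uniformj}
|h_j|\leq CM\quad\text{on }\Om_1\qquad(j\in\Z).
\end{equation}
By the Riemann-Roch theorem there is a meromorphic function $\theta\not\equiv0$ on $X$, with no pole except at $o$, that vanishes at each zero or pole of $\Phi$ other than $o$, at least to the order of that zero or pole. Let $\theta^*=\overline{\theta\circ\tau}$. This function is meromorphic, and equals $\bar\theta$ on $\partial\Om$. The poles of $\Phi$ are the reflections of its zeros. Hence $a=\theta^*/\Phi$ is analytic on $\overline\Om$, while $b=\theta/\Phi$ is analytic on $\overline\Om\setminus\{o\}$. Let $k\geq0$ bound the order of the pole of $b$ at $o$.

Again by Riemann-Roch, fix meromorphic functions $\xi_0=1,\xi_1,\dots,\xi_k$ such that $\xi_i$ has a pole of order exactly $i$ at $o$ and no other pole in $\overline\Om$. For $j\geq0$ put
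\[A_j=a\,h_{s+j},\qquad B_j=b\,h_{s-j}-R_j,\]
where $R_j$ is the unique linear combination of the $\xi_i$ for which $B_j$ is analytic at $o$ and $B_j(o)=0$. By \eqref{vanishing}, $R_j=0$ when $j>k+|s|$. For the finitely many other $j$, the coefficients of $R_j$ are bounded by $CM$ because of \eqref{crude}.

The function $A_j+\overline{B_j}$ is harmonic near $\overline\Om$, and
\[A_j+\overline{B_j}=\bar\theta\,(u_j+\overline{u_{-j}})-\overline{R_j}\quad\text{on }\partial\Om.\]
By \eqref{boundary} and Harnack's inequality it is bounded by $CM$ on each compact subset of $\Om$, with $C$ depending on the subset. The same is then true of its differential, whose $(1,0)$ and $(0,1)$ parts are $dA_j$ and $\overline{dB_j}$. Since $B_j(o)=0$ and $\Om$ is connected, $B_j$ is bounded by $CM$ on compact sets, and hence so is $A_j$.

Choose $\delta'\in(0,\delta)$ so that $a$ and $b$ have no zeros on $\{g=\delta'\}$. On this set $h_{s+j}=A_j/a$ and $h_{s-j}=(B_j+R_j)/b$ are bounded by $CM$. The maximum principle gives \eqref{uniformj}.

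\medskip\noindent\textbf{Step 3: summing the series.}
Let $j>0$. By \eqref{vanishing}, the function $\log|h_{-j}|+j(g-\delta)$ is subharmonic on $\{g>\delta\}$. So \eqref{uniformj} improves to
\[|h_{-j}|\leq CMe^{-j\delta}\quad\text{on }\Om_2.\]
Together with \eqref{uniformj}, this shows that $|h_jw^j|\leq CMe^{-|j|\delta/3}$ on $L$ for all $j\in\Z$. Summing over $j$ gives $\|h\circ\psi\|_L\leq CM$, which is \eqref{doubling}. \qed

\section{Proof of Theorem \ref{Torsion}}

Since the origin is a regular point of $Y$, the point $o$ is the only common zero of $x$ and $y$ on $X$. Consequently $\tau o$ is their only common pole.

Suppose that $S_Y$ contains an inner variety. Then it contains an irreducible inner curve, whose desingularization we call $X'$. By Lemma \ref{Double}, at each point of $X'$ the numbers $|z_1|,|z_2|,|z_3|$ are all less than $1$, all equal to $1$, or all greater than $1$, and each case occurs. So $(z_1z_3,z_2z_3)$ is a nonconstant map into $Y$, and it lifts to a branched covering $\pi:X'\to X$.

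At a zero of $z_3$ the functions $z_1,z_2$ are finite, so $x\circ\pi=y\circ\pi=0$ there. At a pole of $z_3$ they are nonzero, so $x\circ\pi=y\circ\pi=\infty$ there. Thus all zeros of $z_3$ lie over $o$, and all its poles lie over $\tau o$. The norm
\[B(\zeta)=\prod_{\pi(\zeta')=\zeta}z_3(\zeta'),\]
with points counted by multiplicity, is therefore a meromorphic function on $X$ with divisor $l\big((o)-(\tau o)\big)$. Here $l\geq1$ is the degree of $z_3$ on $X'$.

Conversely, let $B$ have this divisor. The function $B\cdot\overline{B\circ\tau}$ has no zeros or poles, so it is constant. After scaling we may assume that it equals $1$. Consider the algebraic curve in $S_Y$ obtained as the closure of
\[\big\{\psi(\zeta,w):\ \zeta\in X,\ \ x(\zeta),y(\zeta)\notin\{0,\infty\},\ \ w^{2l}=B(\zeta)\big\}.\]
The $2l$-th powers of its coordinates are $x^{2l}/B$, $y^{2l}/B$ and $B$. Each of these is analytic on $\overline\Om$, unimodular on $\partial\Om$, and zero at $o$. So all three have modulus less than $1$ on $\Om$ and, by reflection, greater than $1$ on $\tau\Om$. Each component of the curve $w^{2l}=B$ covers $X$, and it follows that our curve is inner. \qed

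\section{Proof of Theorem \ref{Tridisc}}

Let
\[p(x,y)=3y-2x+4x^2-4y^2+2xy^2-3x^2y\]
and $Y=Z_p$. In the closed bidisc, $p=0$ is equivalent to
\[x\,\frac{2x-1}{2-x}=y\,\frac{4y-3}{4-3y}.\]
Both sides are finite Blaschke products, so $Y\cap\partial(\D^2)\subset\T^2$. The origin is a regular point of $Y$, and $q_Y$ is the polynomial \eqref{q3}.

As a quadratic in $y$, the polynomial $p=(2x-4)y^2+(3-3x^2)y+(4x^2-2x)$ has coprime coefficients. Its discriminant is
\[\Delta=9x^4-32x^3+62x^2-32x+9=(x+1)^4(9t^4-t^2+1),\qquad t=\frac{x-1}{x+1}.\]
The roots of $9t^4-t^2+1$ are simple, so $\Delta$ is not a square. Hence $p$ is irreducible and $Y$ is inner. By Theorem \ref{Surface}, $Z_q$ is irreducible, and $Z_q\cap\D^3$ is the set of uniqueness of an extremal problem solved by $z_1^2z_2^2z_3^2$.

We next check that the condition of Theorem \ref{Torsion} fails. On $X$ the function $\eta=(4x-8)y+3-3x^2$ satisfies $\eta^2=\Delta$. Therefore
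\[u=9t^2,\qquad v=\frac{9(x-1)\eta}{(x+1)^3}\]
define a nonconstant map from $X$ to the elliptic curve
\[E:\quad v^2=u^3-u^2+9u.\]
Let $P=(9,27)\in E$. At $o$ we have $x=0$ and $\eta=3$, so $o$ maps to $(9,-27)=-P$. We also have $y/x=2/3$ at $o$. Hence at $\tau o$ we have $x=\infty$, $y/x=3/2$ and $\eta/x^2=3$, so $\tau o$ maps to $P$.

Suppose that $l\big((o)-(\tau o)\big)$ is a principal divisor for some $l\geq1$. Taking norms, we find that $l\big((-P)-(P)\big)$ is principal on $E$, and so $2lP=0$. The tangent to $E$ at $P$ has slope $13/3$, and hence the first coordinate of $2P$ is
\[(13/3)^2+1-18=16/9.\]
The Nagell-Lutz theorem \cite[Chapter II]{ST} states that on a nonsingular cubic $v^2=u^3+au^2+bu+c$ with $a,b,c\in\Z$, every affine rational point of finite order has integer coordinates. So $2P$ has infinite order, a contradiction. By Theorem \ref{Torsion}, $Z_q$ contains no inner variety.

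Finally let $n\geq3$, and place the nodes in $\D^3\times\{0\}\subset\D^n$. Solutions restrict to solutions on $\D^3$, so the problem is still extremal. Solutions on $\D^3$ are also solutions on $\D^n$, so $U\subset Z_q\times\C^{n-3}$. Delete nodes until the problem is minimal. This can only shrink $U$. If $V\cap\D^n\subset U$ for an inner variety $V$, then $Z_q\times\C^{n-3}$ contains an irreducible inner curve. By Lemma \ref{Double}, the closure of its projection to $\C^3$ is an inner curve in $Z_q$, which is impossible. \qed

\begin{remark}\label{Shilov}
The surfaces that arise from three point problems on $\D^3$ have their Shilov boundary in $\T^3$ \cite{M}. The surface $Z_q$ does not. Indeed,
\[q(1,i,z_3)=(3i-2)+8z_3-(2+3i)z_3^2,\]
and $2\sqrt{13}<8$, so this polynomial has one root in $\D$ and none on $\T$. Hence $|(1+z_1)(1-iz_2)|$ attains its maximum over $Z_q\cap\overline{\D^3}$ at a single point, which is not in $\T^3$.
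\end{remark}

\section{Proof of Theorem \ref{Uniform}}

Write a point of $\C^4$ with no zero coordinate as $z=(w,w\alpha,w\beta,\zeta)$. Put $c(t)=(t+1/t)/2$ and
\[\varphi(\alpha,\zeta)=\tfrac32-c(\alpha)^2-c(\alpha)c(\zeta).\]
In this section $q$ denotes the polynomial
\begin{align*}
q&=4z_1^2z_2^2z_3z_4\,\big(c(\beta)-\varphi(\alpha,\zeta)\big)\\
&=2z_1z_2^2z_4(z_1^2+z_3^2)+z_3z_4(z_1^2+z_2^2)^2\\
&\qquad+z_1z_2z_3(z_1^2+z_2^2)(1+z_4^2)-6z_1^2z_2^2z_3z_4.
\end{align*}
It has $4$-degree $d=(4,4,2,2)$, and no coordinate function divides it. Moreover $q(0)=0$, $\widetilde q=q$ and $\|q\|_{\T^4}\leq18$.

\begin{lemma}\label{Far}
If $n\geq4$ and $V\subset\C^n$ is inner, then $\sup_{V\cap\D^n}|q(z_1,\dots,z_4)|\geq2$.
\end{lemma}

\begin{proof}
We may assume that $V$ is an irreducible curve. Let $\Gamma$ be one of the boundary circles in Lemma \ref{Double}. If the supremum is less than $2$, then $|c(\beta)-\varphi|<1/2$ on $\Gamma$. Hence $\varphi<3/2$ on $\Gamma$, which means that
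\[c(\alpha)\big(c(\alpha)+c(\zeta)\big)>0.\]
So the function $c(\alpha):\Gamma\to[-1,1]$ has no zeros, is positive where $\zeta=1$, and is negative where $\zeta=-1$. This is impossible, since $\Gamma$ is connected and $\zeta=z_4$ maps it onto $\T$.
\end{proof}

To show that $Z_q$ is finitely determining we use a weak form of the Remez inequality.

\begin{lemma}\label{Remez}
For each $\ell\in(0,\pi]$ there is a constant $C$ such that $\|P\|_\T\leq C^{k+1}\int_J|P|$ for every arc $J$ of length $\ell$ and every trigonometric polynomial $P$ of degree at most $k$.
\end{lemma}

\begin{proof}
Apply Lagrange interpolation to $\alpha^kP(\alpha)$ at points $\alpha_0,\dots,\alpha_{2k}\in J$ spaced $\ell/(2k+1)$ apart. On $\T$ the $i$-th Lagrange polynomial is bounded by
\[\frac{(\pi(2k+1)/\ell)^{2k}}{i!\,(2k-i)!}\leq C^k.\]
Thus $\|P\|_\T\leq C^k\sum_i|P(\alpha_i)|$. Now average over the admissible positions of $\alpha_0$.
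\end{proof}

\begin{lemma}\label{Threefold}
The hypersurface $Z_q\subset\C^4$ is finitely determining.
\end{lemma}

\begin{proof}
Fix $m\in\Z_+^4$. Put $\kappa=m_1+m_2+m_3$ and $d_j=3(j+2\kappa)+m_4$.

\medskip\noindent\textbf{Step 1: an expansion on $Z_q$.}
Let $h$ be analytic on $\D^4$. Then $h/z^m$ is a Laurent series in $w$, with exponents $j\geq-\kappa$. The coefficient of $w^j$ is a sum of terms $\alpha^a\beta^b\zeta^{-m_4}h_{jab}(\zeta)$, where $|a|,|b|\leq j+2\kappa$ and $h_{jab}$ is analytic on $\D$.

Let $\sigma=(\beta-1/\beta)/(2i)$. On $Z_q$ we have $\beta^{\pm1}=\varphi\pm i\sigma$ and $\sigma^2=1-\varphi^2$. So $\beta^b$ is a polynomial in $\varphi$ plus $\sigma$ times another, both of degree at most $|b|$. At the points of $Z_q\cap\D^4$ with no zero coordinate we obtain
\begin{equation}\label{expansion}
\frac h{z^m}=\sum_{j\geq-\kappa}w^j\big(A_j(\alpha,\zeta)+\sigma B_j(\alpha,\zeta)\big).
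\end{equation}
Here $A_j$ and $B_j$ are analytic for $\alpha\neq0$, $0<|\zeta|<1$, and their Laurent series contain only monomials $\alpha^k\zeta^l$ with
\begin{equation}\label{support}
|k|\leq d_j,\qquad l\geq-d_j.
\end{equation}
Replacing $\beta$ by $1/\beta$ preserves $Z_q$ and changes the sign of $\sigma$. Suppose that $\varphi^2\neq1$ and that both of these points lie in $\D^4$. Then the series $A=\sum w^jA_j$ and $B=\sum w^jB_j$ converge, and $A\pm\sigma B$ are the two values of $h/z^m$. If $h$ is analytic near $\overline{\D^4}$, all of this holds on $\T^4$ as well.

\medskip\noindent\textbf{Step 2: finitely many coefficients control the rest.}
Let $h\in\Cm$, and let $\Sigma=\{(\alpha,\zeta)\in\T^2:|\varphi|\leq3/4\}$. Over $\Sigma$ both roots $\beta$ are unimodular, and $\sigma$ is real with $|\sigma|>1/2$. Since $\re(A\pm\sigma B)\geq0$ on $\T\times\Sigma$, the two functions $A\pm B/2$ also have nonnegative real part there. Let
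\[H=\sum_jw^jH_j=\sum_{j,k,l}c_{jkl}\,w^j\alpha^k\zeta^l\]
be either of them, and put $\rho=\re H_0$. As in Section 4,
\[|H_j+\overline{H_{-j}}|\leq2\rho\quad\text{on }\Sigma\qquad(j\geq0).\]

Fix a smooth function $\chi\geq0$ on $\T^2$ that is supported in $\Sigma$ and equals $1$ where $|\varphi|\leq2/3$. Let $I=\int_{\T^2}\rho\chi$, with respect to normalized measure. Since $\varphi(\pm1,\zeta)=1/2\mp c(\zeta)$, for every $\zeta\in\T$ there is an $\alpha\in\T$ with $|\varphi|\leq1/2$. By uniform continuity, $\chi(\cdot,\zeta)=1$ on an arc whose length does not depend on $\zeta$. Apply Lemma \ref{Remez} to $H_j+\overline{H_{-j}}$ in the variable $\alpha$, and then integrate in $\zeta$. This gives
\begin{equation}\label{pairs}
|c_{jkl}+\overline{c_{-j,-k,-l}}|\leq C_1^{\,j+1}I\qquad(j\geq0),
\end{equation}
with $C_1$ independent of $h$. In particular, $|\widehat\rho(k,l)|\leq C_1I/2$ for all $k,l$.

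Choose $l_0\geq d_\kappa$ so large that $C_1\sum_{k}\sum_{|l|>l_0}|\widehat\chi(k,l)|\leq1$. Let $M$ be the largest of the numbers $|c_{jkl}|$ with $|j|,|k|,|l|\leq l_0$, taken over both choices of $H$. Then $|\widehat\rho(k,l)|\leq M$ for $|l|\leq l_0$, and Parseval's formula gives
\[I\leq M\sum_{k,l}|\widehat\chi(k,l)|+\frac I2.\]
So $I$ is at most a fixed multiple of $M$. By \eqref{support}, the two coefficients in \eqref{pairs} can both be nonzero only if $|j|\leq\kappa$ and $|k|,|l|\leq d_\kappa$, in which case each is at most $M$ in modulus. We conclude that
\begin{equation}\label{growth}
|c_{jkl}|\leq C_2^{\,|j|+1}M\qquad\text{for all }j,k,l,
\end{equation}
with $C_2$ independent of $h$.

\medskip\noindent\textbf{Step 3: the estimate \eqref{doubling}.}
Choose $R>2$ so large that $|\varphi|\geq2$ on
\[Q=\{(\alpha,\zeta):\ R/2\leq|\alpha|\leq2R,\ \ 1/4\leq|\zeta|\leq3/4\}.\]
Over $Q$ the functions $\beta^{\pm1}$ and $\sigma^{\pm1}$ are bounded. By \eqref{support} and \eqref{growth}, $|A_j|+|B_j|\leq C_3^{\,|j|+1}M$ on $Q$. Choose $r>0$ so small that $4rC_3\leq1$, and that the points of $Z_q$ with $(\alpha,\zeta)\in Q$ and $0<|w|\leq2r$ lie in $\D^4$.

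Let $G$ be the manifold of points of $Z_q\cap\D^4$ that have no zero coordinate and satisfy $\varphi^2\neq1$. Let $\psi$ be the inclusion, and put
\begin{align*}
K&=\{z\in G:\ |w|=r,\ |\alpha|=R,\ |\zeta|=1/2\},\\
L&=\{z\in G:\ r/2\leq|w|\leq2r,\ (\alpha,\zeta)\in Q\}.
\end{align*}
Summing \eqref{expansion} gives $\|h\|_L\leq CM$. On the torus $|w|=r$, $|\alpha|=R$, $|\zeta|=1/2$, Step 1 shows that $A$ and $B$ are bounded by $C\|h\|_K$. Since $M$ involves only a fixed finite set of their Laurent coefficients, $M\leq C\|h\|_K$. This proves \eqref{doubling}.

Let $\Lambda$ be the set given by Theorem \ref{Doubling}, and suppose that $f\in\mathcal S(\D^4)$ agrees on $\Lambda$ with a rational inner function $F$ of $4$-degree at most $m$. Then $h=F-f$ vanishes on $L$. Its coefficients $A_j,B_j$ in \eqref{expansion} therefore vanish on $Q$, and hence identically. So $h$ vanishes at all points of $Z_q\cap\D^4$ with no zero coordinate. These points are dense in $Z_q\cap\D^4$, because no coordinate function divides $q$.
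\end{proof}

\begin{proof}[Proof of Theorem \ref{Uniform}]
By Lemmas \ref{Threefold} and \ref{Exact}, there is an extremal problem on $\D^4$ that is solved by
\[F_1=z_1^4z_2^4z_3^2z_4^2\qquad\text{and}\qquad F_2=F_1-q^2/324.\]
It remains extremal when its nodes are placed in $\D^4\times\{0\}\subset\D^n$. By Lemma \ref{Far}, every inner variety $V\subset\C^n$ satisfies
\[\sup_{V\cap\D^n}|F_1-F_2|\geq\frac4{324}=\frac1{81}.\qedhere\]
\end{proof}

\end{document}
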